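\documentclass[preprint,amsmath,amssymb]{revtex4}

\def\ave#1{\left\langle #1\right\rangle}
\def\dd{{\rm d}}
\def\TT{\mathbb{T}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}

\begin{document}

\title{Exact scaling limits of the classical Loschmidt echo of neutrally
stable dynamics, and the extent of their universality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove limit theorems for the classical Loschmidt echo of area-preserving
maps with linear separation of orbits, as the perturbation strength $\delta$
tends to zero. For the triangle map with an arbitrarily weak random modulation
of one parameter, the echo is self-averaging and converges to a universal
function of $\delta^{2/5}t$. The tail of this function is a pure exponential,
with a rate between $0.975$ and $0.995$ in natural units. For the
Boca--Cobeli--Zaharescu map, which is autonomous and mixing, we prove the same
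scaling under noisy perturbations, but with a different function which decays
no faster than $t^{-5/2}$. Mixing and linear separation therefore do not imply
universal exponential decay.
\end{abstract}

\maketitle

The Loschmidt echo, or fidelity, compares two evolutions of one initial state
under slightly different laws of motion. Its decay tells us for how long a
prediction survives a small error in the equations \cite{Peres,Gorin}.

For exponentially unstable classical systems the decay rate does not depend on
the size of the error \cite{BCV}. Casati, Prosen, Lan and Li \cite{CPLL}
considered instead mixing systems whose orbits separate linearly, with the
triangle map \cite{CP} as the main example. They argued that fidelity after $n$
steps is a universal function of $\delta^{2/5}n$, represented this function by
a Gaussian model, and computed its short-time expansion. Their argument treats
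successive encounters with the discontinuity as independent, and discards a
pair of orbits once the discontinuity has separated it. The exponential decay
at long times was found numerically. This law has since been presented as a
general property of parabolic mixing systems (Sec.~6.5 of \cite{Gorin}) and
used as a reference for the quantum triangle map \cite{Wang}. We know of no
system for which it has been proved. For the triangle map itself even mixing
and the central limit theorem rest on numerical evidence \cite{Horvat,DE}.

Below we obtain three results. First, we prove the law for a class of maps
which includes the triangle map with an arbitrarily weak random modulation. We
assume nothing about correlations, treat the full overlap of the two densities,
and do not average over the modulation. Second, we derive the long-time
behaviour of the universal function and locate its decay rate to within one
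percent. Third, we find the scaling limit for an autonomous mixing map, and show
that it contradicts the proposed universal law. The triangle map without
modulation is not covered.

We work on the torus $z=(x,y)\in\TT^2$, $\TT=\RR/2\ZZ$, with normalized area
$\mu$. For $u\in\TT$, $|u|$ is the distance to $0$. Consider the maps
$z_{n+1}=T_{\beta_n}z_n$ given by
\begin{equation}
y_{n+1}=y_n+V(x_n)+\beta_n,\qquad x_{n+1}=x_n+y_{n+1}.
\label{eq:map}
\end{equation}
Here $V:\TT\to\TT$ is a right-continuous step function with $2\kappa$ jumps,
and we assume:
\begin{quote}
(H) for each $u\ne0$, the function $V(x+u)-V(x)$ takes two values whose
difference is irrational.
\end{quote}
The triangle map has $V=\alpha\,{\rm sgn}\,x$ on $[-1,1)$ and $\kappa=1$, and
it satisfies (H) for every irrational $\alpha$. The $\beta_n$ are independent
with a common bounded density, which may be supported in an arbitrarily short
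interval. A stochastic triangle map was introduced and analysed heuristically
in \cite{Horvat}. The tangent map of (\ref{eq:map}) is always the shear
$A(x,y)=(x+y,y)$.

The perturbed map $\bar T$ has the additional force $\delta\xi_nf(x)$ in the
equation for $y$, with $\delta>0$. The function $f$ is bounded and measurable
with zero mean. The $\xi_n$ are bounded, independent and identically
distributed, and independent of the $\beta_n$. Static perturbations are
included: $\xi_n=1$, $f={\rm sgn}$ is the shift of $\alpha$ studied in
\cite{CPLL}. We call the sequence $(\beta_n,\xi_n)$ the {\em drive}. Both
evolutions use the same $\beta_n$, so the modulation alone causes no loss of
fidelity. For a square-integrable density $\rho$ and a given drive, put
\begin{equation}
F_\delta(n)=\frac{\int\rho(T^{(-n)}z)\,\rho(\bar T^{(-n)}z)\,\dd\mu}
{\int\rho^2\dd\mu},\qquad
F_\infty=\frac{(\int\rho\,\dd\mu)^2}{\int\rho^2\dd\mu},
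\label{eq:fid}
\end{equation}
where $T^{(-n)}$ is the inverse of the $n$-step map $T^{(n)}$. Brackets denote
the average over all random variables, with initial points distributed by
$\mu$. We write $c,C$ for positive constants independent of $\delta$. Let
\begin{equation}
\sigma=\sum_{j\in\ZZ}\ave{\xi_0f(x_0)\,\xi_{|j|}f(x_{|j|})},\qquad
\phi(t)=\ave{\exp\Big(-\int_0^t|X(s)|\,\dd s\Big)},
\label{eq:phi}
\end{equation}
where $X(t)=\int_0^tB(s)\dd s$ and $B$ is standard Brownian motion. The
function $\phi$ is the continuum limit of the Gaussian model of \cite{CPLL}.

{\bf Theorem 1.} {\em The series for $\sigma$ converges, and $\sigma>0$ unless
the force vanishes almost surely. If $\delta\to0$ and $\delta^{2/5}n\to\tau$,
then, in probability with respect to the drive,}
\begin{equation}
F_\delta(n)\to F_\infty+(1-F_\infty)\,\Phi(\tau),\qquad
\Phi(\tau)=\phi\big((\kappa^2\sigma)^{1/5}\tau\big).
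\label{eq:main}
\end{equation}

To prove this we first reverse time. The involution $J(x,y)=(x-y,-y)$
conjugates each $T$ and each $\bar T$ to its inverse, and reversing the order of
the drive does not change its law. Start a pair of orbits at $z_0=\bar z_0$,
and let $\nu_n$ be the distribution of $(z_n,\bar z_n)$ for a fixed drive. The
numerator of $F_\delta(n)$ then has the same law as
$\int\rho(Jz)\rho(J\bar z)\dd\nu_n$. Both marginals of $\nu_n$ are $\mu$, so we
may approximate $\rho$ in $L^2$ by continuous functions. It is therefore enough
to show that, weakly in probability,
\begin{equation}
\nu_n\to\Phi(\tau)\,\mu_\Delta+(1-\Phi(\tau))\,\mu^2,
\label{eq:goal}
\end{equation}
where $\mu_\Delta$ is the copy of $\mu$ on the diagonal $z=\bar z$, and $\mu^k$
is the $k$-fold product. We set $N=\delta^{-2/5}$ and proceed in five steps.

(a) {\em For either map, and given the past, $x_{k+1}$ has density at most $C$.
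For $m\ge4$ the density of $z_{k+m}$ with respect to $\mu$ is $1+O(e^{-cm})$.
These bounds are uniform in $\delta$ and in the values of the $\xi_n$.}

The first claim is clear from (\ref{eq:map}). Similarly the pair
$(x_{k+1},y_{k+2})$ has bounded density, and hence so has $z_{k+2}$. The
one-step transition operator is ${\cal K}_k{\cal C}{\cal A}$. Here ${\cal K}_k$
and ${\cal A}$ are the unitary operators of composition with the kick and with
$A$, and ${\cal C}$ averages over the vertical shift $\beta$. Since ${\cal C}$
commutes with the kicks, two steps give ${\cal CAC}$ up to unitary factors. This
operator sends the Fourier mode $(j,l)$ to the mode $(j,j+l)$, multiplied by
$\ave{e^{i\pi l\beta}}\ave{e^{i\pi(j+l)\beta}}$. Its norm on functions of zero
mean is at most $\sup_{l\ne0}|\ave{e^{i\pi l\beta}}|<1$. We use the bounded
density for the first two and the last two steps, and this contraction in
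between. This proves (a), and with it the convergence of the series for
$\sigma$.

(b) {\em Let $T_\beta$ act simultaneously on $k$ points
${\bf z}=(z^1,\ldots,z^k)$. If a stationary probability measure $\eta$ gives no
mass to coincidences $z^i=z^j$, then $\eta=\mu^k$.}

We adapt the entropy argument for random walks on groups of slow growth
\cite{Avez}. We can write $T^{(n)}{\bf z}=A^n{\bf z}+{\bf g}+\zeta$. Here
$\zeta$ is a translation common to all the points and determined by the
$\beta$'s. The vector ${\bf g}$ consists of integer combinations of the values
of $V$ with coefficients at most $n^2$, so it lies in a fixed set $G_n$ of
polynomial size. For $n=2$, $\zeta=(2\beta_0+\beta_1,\beta_0+\beta_1)$ has
bounded density. Stationarity then gives $\eta\le C\eta_0$ for some probability
$\eta_0$ invariant under common translations. Hence
$T^{(n)}\eta\le C|G_n|\eta_n$, where $\eta_n$, the average of the translates of
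$A^n\eta_0$ by $G_n$, does not depend on the $\beta$'s.

In the stationary chain, the mutual information
$I({\bf z}_n;\beta_0,\ldots,\beta_{n-1})$ is at most the mean relative entropy
of $T^{(n)}\eta$ with respect to $\eta_n$, and so at most $\ln(C|G_n|)$. By the
chain rule and the invertibility of $T_\beta$, it equals
$nI({\bf z}_1;\beta_0)$. Thus $I({\bf z}_1;\beta_0)=0$, which means that
$T_\beta\eta=\eta$ almost surely.

The maps $T_{\beta'}^{-1}T_\beta$ and $T_\beta T_{\beta'}^{-1}$ are the
translations by $(0,\beta-\beta')$ and $(\beta-\beta',\beta-\beta')$. So $\eta$
is invariant under all common translations. Conjugating $T_\beta$ by a
horizontal translation and composing with $T_\beta^{-1}$, we see that $\eta$ is
also invariant under $y\mapsto y+V(x+s)-V(x)$. Consequently the conditional law
of ${\bf y}$ given ${\bf x}$ is invariant under the translations
\begin{equation}
y^i\mapsto y^i+V(x^i+s)-V(x^i+s'),\qquad i=1,\ldots,k,
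\label{eq:shifts}
\end{equation}
for all rational $s,s'$. By (H), $y^i-y^j$ is conditionally uniform wherever
$x^i\ne x^j$. The set $\{x^i=x^j,\ y^i\ne y^j\}$ is null, because $T_\beta$ maps
it into the null set $\{x^i-x^j=y^i-y^j\ne0\}$. Applying $T_\beta$ once more, we
find that $x^i-x^j$ is uniform. Almost surely, then, no two of the points
$x^i+s$ cross jumps of $V$ at the same $s$. By (H) some jump is irrational, so
(\ref{eq:shifts}) can rotate any single $y^i$ by an irrational amount. Hence
${\bf y}$ is uniform given ${\bf x}$. A last application of $T_\beta$ shows that
${\bf x}$ is uniform, which proves (b). In particular the two-point motion is
ergodic with respect to $\mu^2$.

We now turn to the displacement $(u_k,v_k)=\bar z_k-z_k$, which obeys
\begin{equation}
v_{k+1}=v_k+V(\bar x_k)-V(x_k)+\delta\xi_kf(\bar x_k),\qquad
u_{k+1}=u_k+v_{k+1}.
\label{eq:uv}
\end{equation}
We say that the pair is {\em cut} at time $k$ if $V(\bar x_k)\ne V(x_k)$. Up to
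and including the time of the first cut, $(u_k,v_k)=(U_k,W_k)$, where
\[
W_k=\delta\sum_{j<k}\xi_jf(\bar x_j),\qquad U_k=\sum_{j\le k}W_j .
\]
For a fixed drive, let $S_n$ be the measure of the initial points whose pair is
not cut before time $n$.

(c) {\em If $n/N\to\tau$, then $S_n\to\Phi(\tau)$ in probability.}

Take two independent initial points with the same drive, labelled $i=1,2$. Let
$\Xi^i_N$ be the set of points $(k/N,N(\bar x^i_k-e))$, where $e$ runs over the
jump points of $V$ lifted to $\RR$. We claim that the two processes
$N^2W^i_{\lfloor Nt\rfloor}$ and the two sets $\Xi^i_N$ converge jointly to two
Brownian motions of variance $\sigma$ and two Poisson processes of intensity
$\kappa$, all four independent.

We use the standard martingale approximation \cite{HH}. Let $P_\delta$ be the
transition operator of $\bar z_k$, and put
$g_\delta=\ave{\xi}\sum_{j\ge0}P_\delta^jf$, which is uniformly bounded by (a).
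Then
\[
d_k=\xi_kf(\bar x_k)+g_\delta(\bar z_{k+1})-g_\delta(\bar z_k)
\]
are bounded martingale differences. This gives tightness, and Doob's inequality
gives
\begin{equation}
\ave{\max_{j\le l}W_j^2}\le C\delta^2l=ClN^{-5}.
\label{eq:doob}
\end{equation}
Write $\ave{\cdot}_k$ for the average given the past at time $k$. The
covariance $\ave{d_k^id_k^j}_k$ is a bounded function
$q_\delta^{ij}(\bar z^1_k,\bar z^2_k)$. The maps $\bar T$ preserve area and
converge uniformly to $T$, so the operators of composition with them converge
strongly in $L^1$. Hence $g_\delta$, $q^{ij}_\delta$, and the averages of
$q^{ij}_\delta$ over any fixed number of steps converge in $L^1$ to their values
at $\delta=0$. Divide time into long blocks of fixed length, and use
stationarity and the ergodicity proved in (b). It follows that the average of
$q_\delta^{ij}$ over $Nt$ steps tends in $L^1$ to $\int q_0^{ij}\dd\mu^2$. For
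$i=j$ this is $\sigma$. For $i\ne j$ it is zero, because $\int d_0\,\dd\mu=0$
for every value of $(\beta_0,\xi_0)$.

This also shows that $\sigma$ is positive. If $\sigma=0$, then
$g_0(T_\beta z)=g_0(z)-\xi f(x)$ does not depend on $\beta$, so $g_0=G(x-y)$ for
some $G$. The identity $\xi f(x)=G(x-y)-G(x)$ then forces $\xi f=0$.

Next take step functions $\theta_i(t)$ and continuous functions $h_i(t,u)$, all
of compact support, and put
\[
H_k^i=\sum_eh_i\Big(\frac{k+1}N,N(\bar x^i_{k+1}-e)\Big),\qquad
Y_k=\sum_{i=1,2}\Big(\frac{\theta_i(k/N)\,d^i_k}{\sqrt N}+H^i_k\Big).
\]
By (a), each $H_k^i$ is nonzero with conditional probability $O(1/N)$. Both are
nonzero with unconditional probability $O(N^{-2})$, since $\mu^2$ is invariant.
Thus $\ave{e^{iY_k}}_k=1+O(1/N)$ uniformly, and
\[
\ave{e^{iY_k}}_k=1-\frac1{2N}\sum_{j,l}\theta_j\theta_lq^{jl}_\delta
+\sum_j\ave{e^{iH^j_k}-1}_k
\]
up to an error $O(N^{-3/2})$ in $L^1$. Each term of the last sum is a function
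of $\bar z_k^j$ bounded by $C/N$. Its sum over $k$ has variance $O(1/N)$ by (a),
and mean tending to $\kappa\iint(e^{ih_j}-1)$. So $\prod_k\ave{e^{iY_k}}_k$ is
bounded away from zero and converges in probability to
\[
\prod_{j=1,2}\exp\Big(-\frac\sigma2\int\theta_j^2
+\kappa\iint(e^{ih_j}-1)\Big).
\]
Since $\prod_k(e^{iY_k}/\ave{e^{iY_k}}_k)$ has mean one, the characteristic
function $\ave{\exp(i\sum_kY_k)}$ has the same limit. This proves the claim.

In particular $NU_{\lfloor Nt\rfloor}$ converges to $\sqrt\sigma X(t)$. The
first cut occurs when a point of $\Xi_N$ lies between the time axis and the
graph of $NU$. The limiting region has a boundary of zero area, and is
independent of the Poisson process. Therefore
\[
\ave{S_n}\to\ave{\exp\Big(-\kappa\sqrt\sigma\int_0^\tau|X|\,\dd t\Big)}
=\Phi(\tau),
\]
by Brownian scaling. The independence of the two copies gives
$\ave{S_n^2}\to\Phi(\tau)^2$, and (c) follows.

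(d) {\em Every sequence $\delta\to0$ has a subsequence along which
$\nu_{\lfloor Nt\rfloor}$ converges in law, locally uniformly in $t$, to}
\begin{equation}
\nu^t=M_t\,\mu_\Delta+(1-M_t)\,\mu^2,\qquad M_t\ge\Phi(t),
\label{eq:form}
\end{equation}
{\em where $M_t$ is a random number and $\ave{M_t}$ is continuous in $t$.}

Let $n\le CN$ and $l\le\epsilon N$. Let $z'$ be the orbit which follows
$\bar z$ up to time $l$ and is unperturbed afterwards. By (\ref{eq:doob}),
$\max_{j\le l}|W_j|\le\epsilon^{1/3}N^{-2}$ except with probability
$O(\epsilon^{1/3})$. Then $z'$ stays within $C\epsilon^{1/3}/N$ of $z$ until
time $n+l$, unless some $x_k$ comes that close to a jump. This too has
probability $O(\epsilon^{1/3})$. But the distribution of
$(z'_{n+l},\bar z_{n+l})$ is the measure $\nu_n$ of the drive shifted by $l$.
The laws of $\nu_{\lfloor Nt\rfloor}$ are thus asymptotically equicontinuous in
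$t$, and the Arzel\`a--Ascoli theorem provides a continuous limit.

In particular $\nu_n$ and $\nu_{n+1}=(T\times\bar T)\nu_n$ have the same limit
law. The action of $T_\beta\times T_\beta$ is continuous on measures with
marginals $\mu$. Hence $(T_\beta\times T_\beta)\nu^t$ has the law of $\nu^t$,
for $\beta$ independent of $\nu^t$. Let $\nu'$ be the part of $\nu^t$ off the
diagonal. Then $\ave{\nu'\otimes\nu'}$ is stationary for the four-point motion.
It gives no mass to coincidences, because the marginals have no atoms. By (b) it
is a multiple of $\mu^4$. So $\ave{(\int h\,\dd\nu')^2}=0$ for every continuous
$h$ with $\int h\,\dd\mu^2=0$, and $\nu'$ is almost surely a multiple of
$\mu^2$. The marginals then determine the diagonal part. Uncut pairs converge to
the diagonal, so (c) gives $M_t\ge\Phi(t)$.

(e) {\em Pairs which have been cut do not return to the diagonal:
$\ave{M_t}\le\Phi(t)$.}

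Fix $\tau$ and three parameters $\epsilon,L_0,R$, and let $t\le\tau$. The
difference $\ave{M_t}-\Phi(t)$ is at most the lower limit of the probability
that the pair is cut before $n=\lfloor Nt\rfloor$ and is at distance less than
$\epsilon$ at time $n$. Let $k=n-L$ be the last cut before $n$. If $L\le L_0$,
solving (\ref{eq:uv}) backwards gives $|u_k|\le CL_0\epsilon$ for small
$\delta$. Then $x_k$ is that close to a jump, so this case has probability at
most $CL_0^2\epsilon$.

For $L>L_0$ we restrict to the event $E$ that $|W_j|\le RN^{-2}$ for all
$j\le N\tau$. Its complement has probability at most $C/R^2$. On $E$, and until
the next cut,
\[
u_{k+j}=u_k+jv_{k+1}+O(R/N).
\]
By (H) and continuity, the set of $x$ with $V(x+u)\ne V(x)$ has measure between
$c|u|$ and $C|u|$. Changes of $u$ by $O(R/N)$ affect only a set of measure
$O(R/N)$. Choose $m$ so that the density in (a) exceeds $1/2$ after $m$ or more
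steps, and test for a cut at the times $k+m,k+2m,\ldots$ Given the past at time
$k$ and $\xi_k$, the probability that $E$ holds and that there is no cut
strictly between $k$ and $k+L$ is then at most
\[
C_R\exp\Big(-c\sum_{0<im<L}l_i\Big),\qquad l_i=|u_k+imv_{k+1}|.
\]
We have $|u_k|\le2l_i+l_{2i}$ and $|mv_{k+1}|\le l_i+l_{i+1}$. The same holds
with $m+1$ in place of $m$, and $|v|\le|mv|+|(m+1)v|$. The better of the two
bounds is therefore at most $C_R\exp[-cL(|u_k|+|v_{k+1}|)]$.

Let ${\cal D}\subset\TT$ be the finite set of nonzero differences of values of
$V$. At a cut, $|v_{k+1}|\ge{\rm dist}(v_k,{\cal D})-C\delta$. By
(\ref{eq:uv}), $(u_k,v_k)$ does not depend on $\beta_{k-1}$, so given
$(u_k,v_k)$ a cut at time $k$ has probability at most $C|u_k|$. This factor
compensates for the long time that a close pair can stay uncut, since
$|u|\sum_{j\ge1}e^{-cj|u|}\le1/c$. Summing over $L>L_0$ and $k\le N\tau$,
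dividing by $N$ and using Fatou's lemma, we obtain
\[
\int_0^\tau(\ave{M_t}-\Phi(t))\,\dd t\le CL_0^2\epsilon+\frac C{R^2}
+C_R\int_0^\tau\ave{\int e^{-cL_0(|u|+{\rm dist}(v,{\cal D}))}\dd\nu^t}\dd t .
\]
By (\ref{eq:form}), $\nu^t$ gives no mass to $\{u=0,\ v\in{\cal D}\}$. So the
right side vanishes if we let $\epsilon\to0$, then $L_0\to\infty$, then
$R\to\infty$. The integrand on the left is continuous and nonnegative, which
proves (e). Thus $M_t=\Phi(t)$ almost surely for every subsequence. This gives
(\ref{eq:goal}) and completes the proof of Theorem 1.

For short times (\ref{eq:phi}) gives $1-\phi(t)\sim\sqrt{8/(75\pi)}\,t^{5/2}$,
the formula of \cite{CPLL}. For long times, where only numerical results were
available, we have the following.

{\bf Theorem 2.} {\em As $t\to\infty$,
$\phi(t)=c_0e^{-\gamma t}(1+O(e^{-ct}))$ with $c_0>0$. The rate $\gamma$ is the
principal eigenvalue of $-\frac12\partial_v^2-v\partial_x+|x|$ on $L^2(\RR^2)$,
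and}
\begin{equation}
0.975<\frac54\Big(\frac\pi{4e}\Big)^{1/5}\le\gamma\le\frac54\,\pi^{-1/5}<0.995 .
\label{eq:gamma}
\end{equation}

The decay rate per iteration in (\ref{eq:main}) is thus
$\gamma(\kappa^2\sigma)^{1/5}\delta^{2/5}$. For the proof, let $Q_t$ be the
Feynman--Kac semigroup of the process $(X,\dot X)$ with potential $|x|$. It is a
contraction on $L^2(\RR^2)$. The kernel of $Q_1$ is strictly positive, and it is
bounded by a nondegenerate Gaussian transition density. Moreover
\[
Q_11(x,v)\le C\exp\Big(-\int_0^1|x+vs|\,\dd s\Big)\le Ce^{-c(|x|+|v|)},
\]
so $Q_1$ is a Hilbert--Schmidt operator. By Jentzsch's theorem \cite{Schaefer},
the spectral radius of a compact operator with a strictly positive kernel is an
algebraically simple eigenvalue $e^{-\gamma}>0$, with positive left and right
eigenfunctions, and the rest of the spectrum lies in a smaller disc. Now
$\phi(t)$ is the matrix element of $Q_{t-2}$ between two positive $L^2$
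functions, the kernel of $Q_1$ started at the origin and $Q_11$. This gives the
asymptotic formula.

To bound $\gamma$, we compare $X$ with the stationary damped oscillator
$\ddot X+2a\dot X+2a^2X=\dot B$, $a>0$, whose averages we write $\ave{\cdot}^a$.
Its spectral density is $1/(\omega^4+4a^4)$ and its variance is $1/(8a^3)$. For
a given starting point, the formulas of Girsanov and It\^o give the logarithm of
the density of its law on $[0,t]$, relative to that of the free process, as
\[
at-2a^4\int_0^tX^2\dd s-\big[2a^3X^2+2a^2X\dot X+a\dot X^2\big]_0^t .
\]
Let $\chi$ be the indicator of the unit disc, $\chi_s=\chi(X(s),\dot X(s))$, and
$h(x)=2a^4x^2-|x|$. Up to factors bounded above and below as $t\to\infty$,
\begin{equation}
e^{-\gamma t}\asymp(\chi,Q_t\chi)\asymp
e^{-at}\ave{\chi_0\chi_t\exp\int_0^th(X)\,\dd s}^a .
\label{eq:girs}
\end{equation}
The probability that $\chi_0\chi_t=1$ stays bounded below, and the time average
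of $h(X)$ tends to $\ave h^a$ in probability. Hence
\[
\gamma\le a-\ave h^a=\frac{3a}4+(4\pi a^3)^{-1/2}.
\]
This is the usual Gaussian variational bound, and $a=\pi^{-1/5}$ gives the upper
bound in (\ref{eq:gamma}).

For the lower bound we use the Gaussian H\"older inequality \cite{CDP}. It
states that if the correlation matrix of centred jointly Gaussian variables
$X_j$ has norm at most $p$, then
$\ave{\prod_jg_j(X_j)}\le\prod_j\ave{g_j(X_j)^p}^{1/p}$ for all $g_j\ge0$. Sample
the oscillator with time step $\epsilon$. We may take
\[
p=\frac{8a^3}\epsilon\sup_\omega\sum_{l\in\ZZ}
\frac1{(\omega+2\pi l/\epsilon)^4+4a^4}=\frac{2/a+o(1)}\epsilon .
\]
Apply the inequality to $g_j=\exp(\epsilon\min(h,M))$, and let $\epsilon\to0$
and then $M\to\infty$. This gives
\[
\ave{\exp\int_0^th(X)\,\dd s}^a\le\Big(\ave{e^{2h/a}}^a\Big)^{at/2}
=\Big(\frac{4a^5}\pi\Big)^{at/4},
\]
because the quadratic part of $2h/a$ exactly cancels the Gaussian weight
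$e^{-4a^3x^2}$. By (\ref{eq:girs}), $\gamma\ge a-\frac a4\ln(4a^5/\pi)$. The
choice $a^5=\pi/(4e)$ completes the proof of Theorem 2.

Finally we ask whether linear separation and mixing are enough for this law, as
proposed in \cite{CPLL}. Consider the Boca--Cobeli--Zaharescu map \cite{BCZ}
\begin{equation}
{\cal T}(a,b)=\Big(b,\Big\lfloor\frac{1+a}b\Big\rfloor b-a\Big)
\end{equation}
of the triangle $\Omega=\{0<a,b\le1,\ a+b>1\}$, with $\mu$ now the normalized
area of $\Omega$. It is piecewise linear, area-preserving and ergodic, with zero
entropy \cite{AC}. It is weakly mixing \cite{CQ}, and a recent preprint proves
that it is mixing \cite{ABB}. Our derivation uses only ergodicity.

We need the following description, due to Athreya and Cheung \cite{AC}. To
$z=(a,b)$ associate the lattice $\Lambda_z$ generated by $w_0=(a,0)$ and
$w_1=(b,1/a)$. List its primitive vectors $w_k=(q_k,p_k)$ with $0<q_k\le1$ in
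order of increasing slope $s_k=p_k/q_k$. Consecutive vectors form a basis, and
for almost every $z$
\begin{equation}
{\cal T}^kz=(q_k,q_{k+1}),\qquad s_k/k\to\lambda=\pi^2/3 .
\label{eq:AC}
\end{equation}
The tangent map of ${\cal T}^k$ is the matrix which expresses $w_k,w_{k+1}$
through $w_0,w_1$. It is $O(k)$, so orbits separate linearly.

Let $g_\epsilon$ be the flow of a nonzero smooth divergence-free field
$(e_1,e_2)$ with compact support in the interior of $\Omega$. As the perturbed
map we take ${\cal T}\circ g_{\delta\xi_n}$, with independent fair signs
$\xi_n$. This is the form of perturbation considered in \cite{CPLL}, with an
uncorrelated time-dependent force. Put
\[
\omega(a,b)=ae_2-be_1,\qquad \sigma=\int\omega^2\dd\mu,\qquad
C_\rho(k)=\frac{\int\rho\,(\rho\circ{\cal T}^k)\,\dd\mu}{\int\rho^2\dd\mu}.
\]
Here $\sigma>0$, because such a field cannot be everywhere radial.

{\bf Theorem 3.} {\em There are probability distributions
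$(P_k(t))_{k\in\ZZ}$, independent of $\rho$ and of the field, such that for
$\delta\to0$ and $\delta^{2/5}n\to\tau>0$ the fidelity averaged over the signs
satisfies}
\begin{equation}
\ave{F_\delta(n)}\to\sum_{k\in\ZZ}P_k(\sigma^{1/5}\tau)\,C_\rho(k).
\label{eq:bcz}
\end{equation}
{\em Each $P_k(t)$ tends to zero as $t\to\infty$, but $P_0(t)\ge ct^{-5/2}$ for
$t\ge1$.}

We first identify the process which replaces the Poisson process. For a product
$Q$ of the first few primes, the set $\{(i,j)\in\ZZ^2:\gcd(i,j,Q)=1\}$ is
preserved by $\Gamma_Q={\rm SL}_2(\ZZ)\ltimes Q\ZZ^2$. Let $\Xi^Q$ be its image
under a Haar-random element of $({\rm SL}_2(\RR)\ltimes\RR^2)/\Gamma_Q$. The
covering maps between these quotients realize the $\Xi^Q$ as decreasing subsets
of one random affine lattice $\Xi^1$. Their intersection $\Xi$ has intensity
$6/\pi^2$, and its law is invariant under area-preserving affine maps (compare
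\cite{ElBaz}).

We claim that the points $(N(1-q),s/N)$, for primitive $(q,p)\in\Lambda_z$ with
$s=p/q$, converge jointly with $z$ to a copy of $\Xi$ independent of $z$. In a
bounded window we may replace $s$ by $p$. With $\theta=b/a$ and $\psi=1/a$, the
vector $iw_0+jw_1$ gives
\[
(N(q-1),p/N)=\big(aN(i+j\theta-\psi),\,j/(aN)\big).
\]
For any absolutely continuous law of $(\theta,\psi)$, the affine maps
$(i,j)\mapsto(N(i+j\theta-\psi),j/N)$ equidistribute modulo $\Gamma_1$
\cite{MS}. Conjugation by a dilation gives the same statement modulo $\Gamma_Q$.
Since the law is arbitrary, the limit is independent of $z$, and the remaining
factors $a,1/a$ preserve Haar measure. This proves the claim with primitivity
replaced by $\gcd(i,j,Q)=1$, and $\Xi$ by $\Xi^Q$.

To remove $Q$, restrict $z$ to a compact subset of $\Omega$. In a bounded window
there are $O(N/r)$ nonzero multiples $j$ of a prime $r$. For each of them,
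$j\theta-\psi$ is within $C/N$ of $r\ZZ$ with probability $O(1/(rN))$. The row
$j=0$ contributes $O(1/N)$. The mean number of extra points is therefore at most
$C\sum_{r\nmid Q}r^{-2}+o(1)$, and the claim follows.

Now follow the echo. Start from $\bar z_n={\cal T}^nz$ and iterate backwards,
\[
\zeta_k={\cal T}^{-1}\bar z_{k+1},\qquad
\bar z_k=g_{-\delta\xi_k}\zeta_k .
\]
The numerator of the fidelity is $\int\rho(z)\rho(\bar z_0)\dd\mu$. We represent
the perturbed orbit in the {\em same} lattice $\Lambda_z$, by writing
\[
\bar z_k=(\ell_k(\bar w_k),\ell_k(\bar w_{k+1})),\qquad
\ell_k(q,p)=q\,(1+R_k(p/q)).
\]
Here $(\bar w_k,\bar w_{k+1})$ is a positively oriented basis and $R_k$ is an
affine function. At $k=n$ the basis is $(w_n,w_{n+1})$ and $R_n=0$. A kick
changes the linear form $\ell$ and keeps the basis. The map ${\cal T}^{-1}$
changes the basis and keeps the form. By (\ref{eq:AC}) in other coordinates,
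$\bar w_k$ is the primitive vector which precedes $\bar w_{k+1}$, in angular
order, among those with $0<\ell_{k+1}\le1$.

Stop the iteration if $|R_k(s)|$ exceeds $M/N$ somewhere on
$|s|\le2\lambda\tau N$. Until then, the list $\bar w$ differs from the list $w$
only by insertions and omissions of vectors with $|q-1|\le2M/N$. By the claim,
the number of these vectors in this range of slopes is bounded in probability.
Hence the slopes of the $\bar w_k$ satisfy $\bar s_k=\lambda k+o(N)$, uniformly
in probability. Also, apart from boundedly many $k$, we have
$\zeta_k={\cal T}^{k'}z+O(M/N)$, where $k'-k$ is bounded and changes boundedly
many times. The ergodic theorem then gives
\begin{equation}
\frac1N\sum_{n-Nt\le k<n}\omega(\zeta_k)^2\to\sigma t .
\label{eq:var}
\end{equation}

A kick $(\Delta a,\Delta b)$ changes $R$ by $\Delta a/\bar q_k$ at $\bar s_k$,
and by $\Delta b/\bar q_{k+1}$ at $\bar s_{k+1}$. Both denominators are bounded
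below on the support of the field, and
$\bar s_{k+1}-\bar s_k=1/(\bar q_k\bar q_{k+1})$. So for
$|s|\le2\lambda\tau N$,
\[
R_k(s)-R_{k+1}(s)=\delta\xi_k\,\omega(\zeta_k)(\bar s_k-s)+O_M(\delta).
\]
The errors add up to $O_M(N^{-3/2})$. The main terms are martingale differences
in decreasing $k$. By Doob's inequality at the two ends of the range of $s$, the
iteration is stopped with probability at most $C/M^2+o(1)$. As $M$ is arbitrary,
we may ignore the stopping. Apply the martingale invariance principle \cite{HH}
to the two coefficients of $R_k$, conditionally on $z$. With (\ref{eq:var}) it
gives the convergence of processes
\[
NR_k(\bar s_k)\to\lambda\sqrt\sigma\,X(t),\qquad t=(n-k)/N,
\]
with $X$ independent of $z$ and of $\Xi$.

A primitive vector with $q$ near $1$ belongs to the unperturbed list when
$N(1-q)\ge0$. It belongs to the perturbed list when
\[
N(1-q)\ge\lambda\sqrt\sigma\,X\big(\tau-s/(\lambda N)\big)+o(1).
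\]
Almost surely no point of $\Xi$ lies on these two boundaries, or on the lines
which correspond to the two ends of the orbit. So the number $K$ of omissions
minus insertions converges to the signed number of points of $\Xi$ between the
boundaries. With probability tending to one,
$(\bar w_0,\bar w_1)=(w_{-K},w_{1-K})$, and hence
$\bar z_0={\cal T}^{-K}z+o(1)$. A similar count, in a straight thin rectangle,
underlies the mixing results of \cite{CQ,ABB}.

Let $K(t)$ be the signed number of points of $\Xi$ between the axis and the
graph of $\lambda^2X$ over $[0,t]$, and let $P_k(t)$ be the probability that
$K(t)=k$. By affine invariance and Brownian scaling, the limit of $K$ has the law
of $K(\sigma^{1/5}\tau)$, and it is independent of $z$. This proves
(\ref{eq:bcz}) for continuous $\rho$. The general case follows by approximation,
since $z$ and $\bar z_0$ are both uniform.

By the same invariance, $K(t)$ has the law of the signed count in the region for
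$t=1$, dilated by $t^{5/4}$. Each $\Xi^Q$ is periodic with a nonrandom density,
and $\Xi^Q\setminus\Xi$ has small intensity for large $Q$. Hence $t^{-5/2}K(t)$
converges in law to the nondegenerate Gaussian variable
$6\pi^{-2}\lambda^2\int_0^1X\dd s$, and $P_k(t)\to0$.

On the other hand, with probability at least $1/2$ the dilated region lies in a
fixed disc of radius $D=Ct^{5/4}\ge1$. We use the elementary lower bound for
holes in random lattices (see \cite{Strom}). By Siegel's mean value formula, the
lattice underlying $\Xi^1$ has a nonzero vector shorter than $1/(4D)$ with
probability $(3/\pi)(4D)^{-2}$. In that case $\Xi^1$ lies on parallel lines at
least $4D$ apart, with uniform offset. These lines miss the disc with probability
at least $1/2$. Therefore $P_0(t)\ge cD^{-2}\ge c't^{-5/2}$, which completes the
proof of Theorem 3.

Since ${\cal T}$ is mixing, the right side of (\ref{eq:bcz}) tends to $F_\infty$
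as $\tau\to\infty$, so the whole decay takes place on the scale $\delta^{-2/5}$.
However, $C_\rho(0)=1$ and $C_\rho(k)\ge0$ for any density. The limit is thus at
least $c\tau^{-5/2}$ for large $\tau$, however small the support of $\rho$. For a
shrinking support, (\ref{eq:main}) would give an exponential tail instead. No
rescaling of time reconciles the two laws.

In conclusion, we have proved the scaling with $\delta^{2/5}n$ for two kinds of
neutrally stable dynamics. In both, the displacement across the discontinuity is
an integrated Brownian motion, and this fixes the exponent. The shape of the
decay depends on the statistics of close approaches to the discontinuity, and on
what happens to a pair after it is cut. Under an arbitrarily weak random
modulation of the triangle map the approaches are Poissonian and a cut pair
decorrelates, which gives the universal function with the rate
(\ref{eq:gamma}). In the Boca--Cobeli--Zaharescu map the approaches lie on a
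random lattice and a cut only shifts time, which leaves a tail no smaller than a
power. Whether the unmodulated triangle map obeys the first law, as the numerical
data of \cite{CPLL} suggest, remains open.

\end{document}
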